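\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\T}{{\mathcal S}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\rest}{{\mathord{\restriction}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A note on small sets and parity checks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof, with explicit examples, of the theorem of
Bartoszy\'nski and Shelah that some null set is not small and some small
set is not small$^\star$.
\end{abstract}
\maketitle

\section{Introduction.}

Let $\mu$ be the fair coin measure on $2^\omega$ and let $\N$ be the ideal
of $\mu$-null sets. For finite sets $I_n\subseteq\omega$ and sets
$J_n\subseteq 2^{I_n}$, write
$$(I_n,J_n)_{n\in\omega}=\{x\in 2^\omega:\exists^\infty n\ \ x\rest I_n\in J_n\}.$$
By the Borel--Cantelli lemma this set is null whenever
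\begin{equation}\label{sum}
\sum_{n\in\omega}\frac{|J_n|}{2^{|I_n|}}<\infty .
\end{equation}
Every null set has a cover of this kind if the sets $I_n$ may overlap.
Forbidding overlaps leads to the following notions, see
\cite{Bar88} and \cite{BJ}.

\begin{definition}
Let $X\subseteq 2^\omega$.
\begin{enumerate}
\item $X$ is {\em small}, written $X\in\T$, if
$X\subseteq(I_n,J_n)_{n\in\omega}$ for some pairwise disjoint finite sets
$I_n$ and some $J_n\subseteq 2^{I_n}$ satisfying \eqref{sum}.
\item $X$ is {\em small}$^\star$, written $X\in\T^\star$, if moreover one can
take $I_n=[c_n,c_{n+1})$ for some integers $c_0<c_1<\cdots$.
\end{enumerate}
\end{definition}

Unused coordinates can be put into additional blocks $I$ with
$J=\emptyset$. So we may assume that the sets $I_n$ partition $\omega$,
and in the second case that $c_0=0$.

Thus $\T^\star\subseteq\T\subseteq\N$. Bartoszy\'nski \cite{Bar88} proved
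that every null set is covered by two small$^\star$ sets, and that one such
set does not always suffice. For recent work on these families see \cite{CMS}.
The subject of this note is the following sharper result.

\begin{theorem}[Bartoszy\'nski and Shelah \cite{BS}]\label{main}
$\T^\star\subsetneq\T\subsetneq\N$.
\end{theorem}

The proof in \cite{BS}, the only earlier one known to us, chooses at random
a sparse subset of $2^n$ that meets every large rectangle over every
balanced partition of the coordinates. It then uses a criterion for
inclusion between small sets, a regrouping of the blocks $I_n$, and a case
analysis of the proportions in which blocks cut intervals.

The proof below needs none of these steps. Our null set consists of the
sequences of binary matrices, of sizes $1\times2$, $2\times3$,
$3\times4,\dots$, in which infinitely often {\em the column parities of one
matrix are the row parities of the next}. That this set is not small comes
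down to two elementary facts. Two subsets of a finite set intersect if each
contains more than half of it; and a set of cells that misses a column of
a matrix omits a cell from every row.

Several ideas are borrowed. From \cite{BS} we keep the plan of using
overlapping conditions that large rectangles cannot avoid, the block by
block construction of a real, and the use of even and odd coordinates in the
second example. Parity check matrices of large rank on both sides of a
partition are a known tool against rectangles in communication complexity
\cite{DHJSS}, \cite{dCM}, and Lemma \ref{half} is an easy statement of that
type. The fact about rows and columns is folklore. What we add is the
chaining of columns to rows, which makes it unnecessary to look for a
balanced partition. No result of the papers cited is used in the proof.

\section{Preliminaries}

Both examples are built from the following objects.

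\begin{definition}
A {\em test} is a finite family $T$ of pairwise disjoint, nonempty, finite
subsets of $\omega$. Its {\em support} is $\bigcup T$.
\begin{enumerate}
\item A real $x\in2^\omega$ {\em passes} $T$ if $\sum_{i\in a}x(i)$ is even
for every $a\in T$.
\item A set $U\subseteq\omega$ {\em splits} $T$ if every $a\in T$ meets both
$U$ and $\omega\setminus U$.
\end{enumerate}
\end{definition}

Under $\mu$, the parities of $x$ on disjoint nonempty finite sets are
independent fair bits. In particular, a test $T$ is passed with probability
$2^{-|T|}$.

\begin{lemma}\label{half}
If $U$ splits a test $T$ and $K\subseteq2^\omega$ has measure greater than
$1/2$, then there are $y,z\in K$ such that the real
$(y\rest U)\cup(z\rest(\omega\setminus U))$ passes $T$.
\end{lemma}

\begin{proof}
Define $p,q:2^\omega\to2^T$ by
$$p(x)(a)=\sum_{i\in a\cap U}x(i)\bmod 2,\qquad
q(x)(a)=\sum_{i\in a\setminus U}x(i)\bmod 2 .$$
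Since $U$ splits $T$, every fibre of $p$ and of $q$ has measure $2^{-|T|}$.
Hence each of the images $p[K]$ and $q[K]$ contains more than half of
$2^T$, and so $p(y)=q(z)$ for some $y,z\in K$. These reals are as required.
\end{proof}

\begin{lemma}\label{escape}
Let $T_1,T_2,\dots$ be tests such that each integer lies in the support of
$T_k$ for only finitely many $k$. Let $\{I_n:n\in\omega\}$ be a partition of
$\omega$ into finite sets and let $J_n\subseteq2^{I_n}$ satisfy \eqref{sum}.
Suppose that for infinitely many $k$ the test $T_k$ is split by a set of the
form $I_0\cup\dots\cup I_m$. Then some $x\notin(I_n,J_n)_{n\in\omega}$
passes $T_k$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Emptying finitely many $J_n$ does not change $(I_n,J_n)_{n\in\omega}$, so
assume that the sum in \eqref{sum} is less than $1/2$. Then
$$K=\{x\in2^\omega:\forall n\ \ x\rest I_n\notin J_n\}$$
is disjoint from $(I_n,J_n)_{n\in\omega}$ and $\mu(K)>1/2$. A real that
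agrees on each block $I_n$ with some member of $K$ is itself in $K$.
Therefore Lemma \ref{half} gives, for each of the infinitely many $k$ in the
hypothesis, a real $x_k\in K$ that passes $T_k$.

Each support meets finitely many blocks, and each block meets finitely many
supports. So we can choose an infinite set $Z$ of these $k$ such that no
block meets the support of $T_k$ for two different $k\in Z$. Fix $w\in K$
and put
$$x\rest I_n=\begin{cases}
x_k\rest I_n&\text{if $k\in Z$ and $I_n$ meets the support of $T_k$,}\\
w\rest I_n&\text{if there is no such $k$.}
\end{cases}$$
Then $x\in K$, and $x$ passes $T_k$ for every $k\in Z$.
\end{proof}

\section{Null sets versus small sets}

We now prove the two halves of Theorem \ref{main}.

\begin{theorem}\label{first}
$\T\neq\N$.
\end{theorem}

\begin{proof}
Divide $\omega$ into consecutive intervals $M_1,M_2,\dots$ with
$|M_k|=k(k+1)$. Arrange $M_k$ as a matrix with rows $R^k_1,\dots,R^k_k$ and
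columns $C^k_1,\dots,C^k_{k+1}$. Let
$$T_k=\{C^k_j\cup R^{k+1}_j:1\le j\le k+1\},$$
and let $X$ be the set of reals that pass $T_k$ for infinitely many $k$.
The test $T_k$ is passed with probability $2^{-k-1}$, so $X\in\N$. Its
support is $M_k\cup M_{k+1}$, so each integer lies in at most two supports.

Let $\{I_n:n\in\omega\}$ be any partition of $\omega$ into finite sets.
Given $l\geq1$, choose $m$ so that $U=I_0\cup\dots\cup I_m$ contains $M_l$.
As $U$ is finite, there is a largest $k$ such that $U$ meets every column of
$M_k$, and $k\ge l$. By maximality some column of $M_{k+1}$ is disjoint from
$U$, and this column crosses every row of $M_{k+1}$. Thus
$$C^k_j\cap U\neq\emptyset\quad\text{and}\quad
R^{k+1}_j\setminus U\neq\emptyset\qquad(1\le j\le k+1),$$
so $U$ splits $T_k$. Since $l$ was arbitrary, Lemma \ref{escape} applies. It
shows that $X\not\subseteq(I_n,J_n)_{n\in\omega}$ whenever \eqref{sum} holds.
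Hence $X\notin\T$.
\end{proof}

Like the example in \cite{BS}, the set $X$ is a union of two small$^\star$
sets: take the tests with even $k$ and with odd $k$ separately.

\begin{theorem}\label{second}
$\T^\star\neq\T$.
\end{theorem}

\begin{proof}
For $k\geq1$ let
$$T_k=\bigl\{\{2i,\,8i+1\}:2^k\le i<2^{k+1}\bigr\},$$
and let $Y$ be the set of reals that pass $T_k$ for infinitely many $k$.
The supports of these tests are pairwise disjoint, and $T_k$ is passed with
probability $2^{-2^k}$. Hence $Y\in\T$.

If $2^{k+2}\le c<2^{k+3}$, then $2i<c<8i+1$ whenever $2^k\le i<2^{k+1}$, so
$[0,c)$ splits $T_k$. Now let $I_n=[c_n,c_{n+1})$ with $0=c_0<c_1<\cdots$.
Since $c_{m+1}\to\infty$, infinitely many $T_k$ are split by sets
$I_0\cup\dots\cup I_m=[0,c_{m+1})$. By Lemma \ref{escape},
$Y\not\subseteq(I_n,J_n)_{n\in\omega}$ whenever \eqref{sum} holds. Hence
$Y\notin\T^\star$.
\end{proof}

\end{document}
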